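\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\symrank}{symrank}
\DeclareMathOperator{\GL}{GL}

\title[Representation Dimensions of Algebraic Tori]{An Asymptotic Formula and a Stability Theorem for Representation Dimensions of Algebraic Tori}
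\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the representation dimension of an $n$-dimensional algebraic torus is determined by a single subgroup $\mu_2$, up to an error exponentially smaller than $2^n$. For large $n$, it follows that the two largest values are $2^n$ and $3\cdot 2^{n-2}$, and we classify the tori attaining the first. We also prove that a torus attaining a fixed proportion of $2^n$ is isogenous to the product of a quadratic norm-one torus and a torus of bounded dimension. Finally, the maximal representation dimension is $p^{n/(p-1)+o(n)}$ over a local field of residue characteristic $p$, and is asymptotic to $2e^{\gamma}n\ln\ln n$ over a finite field.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{representation dimension} of a linear algebraic group over a field $k$ is the least dimension of a faithful representation defined over $k$. Much of its interest comes from essential dimension, which was expressed in terms of minimal representations by Karpenko and Merkurjev \cite{KM} for finite $p$-groups, and by L\"otscher, MacDonald, Meyer, and Reichstein \cite{LMMR} for tori split by $p$-extensions.

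Heath \cite{Heath} asked how large the representation dimension $\rdim(T)$ of an $n$-dimensional torus $T$ can be. He constructed tori with representation dimensions $2,6,12,24,40,72$ for $n=1,\dots,6$ and $2^n$ for $n\geq 7$, and he conjectured that these values are maximal. He proved that they are maximal among irreducible tori when $n\leq 11$, when $n\in\{13,17,19,23\}$, and when $n$ is a prime modulo which $2$ has sufficiently large order \cite[Thms. 1.3, 1.4]{Heath}. Duncan, Heath, and Urech \cite{DHU} used these values to give lower bounds for representations of finite subgroups of Cremona groups.

The value $2^n$ is attained by a maximal torus in a spin group, and it is forced by the center $\mu_2$ alone. In this paper we show that every torus of large representation dimension behaves in this way. For a subgroup scheme $\mu\cong\mu_2$ of $T$, put
\begin{align*}
r(T,\mu)&:=\min\{\dim\rho \mid \rho\text{ a representation of $T$ that is nontrivial on }\mu\},\\
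r(T)&:=\max_{\mu} r(T,\mu),
\end{align*}
with $r(T):=0$ if there is no such subgroup. Our main result is an asymptotic formula with a power saving, valid for all tori.

\begin{thm}\label{formula}
There are absolute constants $C$ and $\theta<2$ such that every $n$-dimensional torus $T$ over any field satisfies
$$r(T)\leq\rdim(T)\leq r(T)+C\theta^n.$$
Moreover, $r(T,\mu)\leq C\theta^n$ for all but at most one $\mu$. One may take $\theta=1.99999$.
\end{thm}

In particular, a torus containing no $\mu_2$ falls exponentially short of $2^n$. Call $T$ a \textit{spin torus} if its character lattice is $\Z^n+\Z(\frac12,\dots,\frac12)$ and the Galois group acts by signed permutation matrices, transitively on the vectors $(\pm\frac12,\dots,\pm\frac12)$. For large $n$, Theorem \ref{formula} gives a gap below Heath's bound and all cases of equality.

\begin{cor}\label{gap}
There is an $n_0$ such that, for $n\geq n_0$, the two largest representation dimensions of $n$-dimensional tori over all fields are $2^n$ and $3\cdot2^{n-2}$. The value $2^n$ is attained exactly by the spin tori.
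\end{cor}

Next we consider tori within a constant factor of the maximum. A \textit{quadratic norm-one torus} is the kernel of the norm $R_{E/k}\mathbb{G}_m\to R_{F/k}\mathbb{G}_m$, where $F$ is an \'etale $k$-algebra and $E$ is a quadratic \'etale $F$-algebra. Every spin torus is isogenous to such a torus.

\begin{thm}\label{stability}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every $n$-dimensional torus $T$ with $\rdim(T)\geq\varepsilon2^n$ is isogenous to the product of a quadratic norm-one torus and a torus of dimension at most $C_\varepsilon$.
\end{thm}

One may also fix the field. Let $\rdim_k(n)$ be the maximum of $\rdim(T)$ over the $n$-dimensional tori over $k$. Spin tori exist over every number field \cite[\S 3]{Heath}, but over other fields the order of growth can be quite different.

\begin{thm}\label{fields}
Let $n\geq 2$.
\begin{enumerate}
\item If $k$ is a nonarchimedean local field of residue characteristic $p$, then
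$$p^{\lfloor n/(p-1)\rfloor}\leq\rdim_k(n)\leq p^{\lfloor n/(p-1)\rfloor}e^{O(\sqrt{n\ln n})},$$
with an absolute implied constant. If $p=2$ and $n\geq n_0$, then $\rdim_k(n)=2^n$.
\item If $k$ is finite, then $\rdim_k(n)=(2e^{\gamma}+o(1))\,n\ln\ln n$, where $\gamma$ is Euler's constant.
\end{enumerate}
\end{thm}

Theorem \ref{formula} and Corollary \ref{gap} are proved in Sections \ref{sec:cells} and \ref{sec:index} by studying additive relations among the vertices of Delaunay polytopes. Theorem \ref{stability} is proved in Section \ref{sec:irr}, and Theorem \ref{fields} in Section \ref{sec:fields}. Our values of $n_0$ and $C_\varepsilon$ are very large, and we have not determined the best $\theta$. The example in Remark \ref{sqrt3} shows that $\theta\geq\sqrt3$, which suggests the following.

\begin{question}
Does Theorem \ref{formula} hold for every $\theta>\sqrt3$?
\end{question}

\section{Preliminaries}

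Throughout, $G$ is a finite group, $\log$ is the logarithm to base $2$, and $\E$ denotes an average. A \textit{$G$-lattice} $L$ is a free abelian group of finite rank with an action of $G$. We give $L_\R=L\otimes\R$ a $G$-invariant inner product, and we call $L$ \textit{irreducible} if $L_\Q$ is irreducible. The \textit{symmetric rank} $\symrank(L,G)$ is the least size of a $G$-stable generating set of $L$.

Let $L$ be the character lattice of a torus $T$, and let $G\leq\GL(L)$ be the image of the Galois group. Representations of $T$ correspond to finite $G$-stable multisets in $L$, so $\rdim(T)=\symrank(L,G)$; see \cite[\S 2]{Heath}. Subgroups $\mu\cong\mu_2$ correspond to $G$-sublattices $M$ of index $2$, and
$$r(T,\mu)=\min\{|Gv| \mid v\in L\setminus M\}.$$
We call a rational representation \textit{monomial} if $G$ permutes some basis up to sign. Thus $T$ is isogenous to a quadratic norm-one torus exactly when $L_\Q$ is monomial.

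\begin{rem}
The symmetric rank of the lattice generated by the roots of $\mathsf{A}_n$ and the fundamental weight $\lambda_d$ is listed as $\binom{n+1}{d}$ in \cite[Thm. 3.4]{Heath}. For $d=(n+1)/2$ this would contradict Theorem \ref{formula}. That entry is only an upper bound: the roots together with the orbit of $d\lambda_1$ generate the same lattice, and there are at most $(n+1)^2$ of these vectors. Heath's lower bounds for the maximum do not use the entry.
\end{rem}

Our first lemma reduces bounds on symmetric ranks to bounds on single orbits.

\begin{lem}\label{generation}
Let $L$ have rank $n$ and let $G\leq\GL(L)$. Suppose that the vectors $v$ with $|Gv|\leq b$ generate a sublattice of finite index prime to $|G|$. Then $\symrank(L,G)\leq2n^2b$.
\end{lem}

\begin{proof}
Choose linearly independent $v_1,\dots,v_n$ with $|Gv_i|\leq b$. Let $G_i$ be their stabilizers and $L_0$ the $G$-lattice they generate. Choose a basis of each fixed lattice $L^{G_i}$. The orbits of these basis vectors have at most $n^2b$ elements in all, and they generate a lattice $L_1\supseteq L_0$.

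Suppose a prime $\ell\nmid|G|$ divides $[L:L_1]$, and let $Y$ be a simple $\F_\ell[G]$-quotient of $L/L_1$. By averaging, $L^{G_i}$ maps onto $Y^{G_i}$, so $Y^{G_i}=0$ for all $i$. On the other hand, $L/\ell L\cong L_0/\ell L_0$ by the theorems of Brauer--Nesbitt and Maschke. Hence $Y$ is a quotient of $L_0$ in which every $v_i$ vanishes, a contradiction.

A prime $\ell$ dividing $|G|$ is at most $n+1$, so there are at most $n$ such primes. For each of them, add at most $n$ orbits of size at most $b$ that together span $L/\ell L$. The resulting set generates $L$.
\end{proof}

\begin{defn}
Let $\Lambda$ be a Euclidean lattice. The \textbf{cell} $D(x)$ of a coset $x\in\Lambda_\R/\Lambda$ is the set of shortest vectors in $x$. For $a,b\in\Lambda_\R$, put
$$P(a,b):=D\left(\tfrac{a+b}2+\Lambda\right),\qquad Q(a,b):=D\left(\tfrac{a-b}2+\Lambda\right).$$
For a finite set $A$, we write $\dim A$ for the dimension of the span of $A-A$.
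\end{defn}

Up to translation, cells are the vertex sets of Delaunay polytopes. Part (a) of the next lemma is classical \cite[\S 13.2]{DL}. Part (b) is the leading term of the addition formula for theta functions; compare \cite{RS}.

\begin{lem}\label{split}
Let $A$ and $B$ be cells of $\Lambda$.
\begin{enumerate}
\item The points of $A$ are distinct modulo $2\Lambda$. Hence $|A'|\leq2^{\dim A'}$ for all $A'\subseteq A$.
\item Let $a\in A$, $b\in B$, $P=P(a,b)$, and $Q=Q(a,b)$. Then $(p,q)\mapsto(p+q,p-q)$ is a bijection from $P\times Q$ onto
$$\{(a',b')\in A\times B \mid a'-b'\equiv a-b \bmod 2\Lambda\}.$$
In particular, exactly $|Q|$ pairs in $A\times B$ have sum $a+b$, and exactly $|P|$ have difference $a-b$.
\item In (b), $P-P$ is orthogonal to $Q-Q$. Hence $p+q$ determines $(p,q)$, and $\dim P+\dim Q\leq\dim A$. If $A=B$, then $P$ is orthogonal to $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
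If two points of $A$ were congruent modulo $2\Lambda$, their midpoint would be a shorter vector in the same coset. This gives (a).

The map in (b) identifies $(\frac{a+b}2+\Lambda)\times(\frac{a-b}2+\Lambda)$ with the set of pairs in $(a+\Lambda)\times(b+\Lambda)$ that satisfy the congruence. On this set,
$$2|p|^2+2|q|^2=|p+q|^2+|p-q|^2\geq|a|^2+|b|^2,$$
with equality exactly when $(p+q,p-q)\in A\times B$. Equality is attained, so it holds exactly on $P\times Q$. This gives (b). Part (c) follows because $4\langle p,q\rangle=|a|^2-|b|^2$ on $P\times Q$.
\end{proof}

\begin{lem}\label{box}
Let $A$ be a cell of a lattice $\Lambda$ of rank $d$.
\begin{enumerate}
\item If $|A|>2^{d-1}$, then $A-A$ generates $\Lambda$.
\item If $|A|>3\cdot2^{d-2}$, then $\Lambda$ has an orthogonal basis $e_1,\dots,e_d$ that is permuted up to sign by every isometry of $\Lambda$, and $A=\{\frac12\sum\pm e_i\}$.
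\end{enumerate}
\end{lem}

\begin{proof}
Call a nonzero $e\in\Lambda$ \textit{indecomposable} if it is not a sum of two shorter lattice vectors. Such vectors are primitive and generate $\Lambda$. If $e'\equiv e\bmod2\Lambda$ and $|e'|\leq|e|$, then $e'=\pm e$, since otherwise both vectors $(e\pm e')/2$ are shorter than $e$. By Lemma \ref{split}(b), two points of $A$ whose difference is congruent to $e$ therefore differ by $\pm e$. In case (a), the sets $A$ and $A+e$ meet modulo $2\Lambda$, so $e\in A-A$.

In case (b), let $e\neq\pm f$ be indecomposable. The sets $A$, $A+e$, $A+f$, $A+e+f$ have a common element modulo $2\Lambda$. Thus $A$ contains a closed path with steps $\pm e,\pm f,\pm e,\pm f$. This is a parallelogram inscribed in a sphere, so $e\perp f$. Hence the indecomposable vectors form an orthogonal basis up to sign. Every cell is then a product of sets with one or two elements, and the size of $A$ forces the stated form.
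\end{proof}

\begin{lem}\label{lift}
Let $\pi:\Lambda\to\Lambda''$ be a surjection of $G$-lattices whose kernel $\Lambda'$ has rank $j$, and let $x\in\Lambda_\R/\Lambda$ be $G$-stable. If $\pi(x)$ contains an orbit of size $b$, then $x$ contains an orbit of size at most $2^jb$. If $\Lambda'_\Q$ is not monomial, this improves to $\frac34\cdot2^jb$.
\end{lem}

\begin{proof}
The shortest preimages in $x$ of a point of $\pi(x)$ form a translate of a cell of $\Lambda'$. The union of these sets over an orbit is $G$-stable. Apply Lemmas \ref{split}(a) and \ref{box}(b).
\end{proof}

\section{Pairs of Large Cells}\label{sec:cells}

In this section we show that if two stable cosets have large cells, then their difference contains a small orbit. We use the following case of Jensen's inequality. If a finite set $S$ is partitioned into at most $N$ parts, and $S_s$ is the part containing $s$, then
\begin{equation}\label{jensen}
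\E_{s\in S}\log|S_s|\geq\log(|S|/N).
\end{equation}
For example, let $A,B$ be cells such that $A-A$ and $B-B$ lie in a common subspace of dimension at most $d$. The differences $a-b$ fall into at most $2^d$ classes modulo $2\Lambda$, so Lemma \ref{split}(b) gives
\begin{equation}\label{average}
\E_{a\in A,\,b\in B}\log\big(|P(a,b)||Q(a,b)|\big)\geq\log(|A||B|)-d.
\end{equation}

For finite sets $A,B$, let $m_{A,B}(w)$ be the number of pairs $(a,b)\in A\times B$ with $a-b=w$, and let $m(A,B)=\max_w m_{A,B}(w)$. The \textit{additive energy} $\En(A,B)$ is the number of solutions of $a+b=a'+b'$ with $a,a'\in A$ and $b,b'\in B$. Thus
$$\En(A,B)=\sum_w m_{A,B}(w)^2=\sum_w m_{A,A}(w)\,m_{B,B}(w).$$
Kane and Tao \cite{KT} proved a sharp energy bound for subsets of a cube. We need a bound for arbitrary cells.

\begin{lem}\label{energy}
If $A$ and $B$ are cells of dimension at most $d$, then $\En(A,B)\leq2^{3d/4}|A||B|$.
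\end{lem}

\begin{proof}
By Cauchy--Schwarz, we may assume $A=B$. Write $\En(A,A)=2^\kappa|A|^2$, and choose a solution of $a+b=a'+b'$ uniformly at random. Partition the solutions first by $(a,b)$ and then by $(a,a')$. By Lemma \ref{split}(b) and \eqref{jensen},
$$\E\log|Q(a,b)|\geq\kappa,\qquad\E\log|P(a,a')|\geq\kappa.$$

Now condition on $z=(a+b)/2$. The cell $F=Q(a,b)$ depends only on $z$, and the pairs with sum $2z$ are the pairs $(z+u,z-u)$ with $u\in F$. So $F=-F$, and $u=a-z$ and $u'=a'-z$ are independent uniform points of $F$. We have $Q(u,u')=Q(a,a')$, and $P(u,u')=Q(u,-u')$ has the same distribution. Applying \eqref{average} to $(F,F)$ shows that the conditional mean of $\log|Q(a,a')|$ is at least $\log|F|-d/2$. Therefore $\E\log|Q(a,a')|\geq\kappa-d/2$. Since $|P(a,a')||Q(a,a')|\leq|A|\leq2^d$, we obtain $2\kappa-d/2\leq d$.
\end{proof}

The next lemma shows that two large cells have a large overlap after a translation.

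\begin{lem}\label{overlap}
Let $A,B$ be cells, and let $d$ be a real number at least the dimension of the span of $(A-A)\cup(B-B)$. Put $\delta=2d-\log(|A||B|)\geq0$. For every integer $t\geq0$,
$$\log m(A,B)\geq d-(3/4)^td-(2^t-1)\delta.$$
\end{lem}

\begin{proof}
The case $t=0$ is trivial. Assume the statement for $t$. Let $(a,b)\in A\times B$, $P=P(a,b)$, and $Q=Q(a,b)$. If $p\in P$ and $q,q'\in Q$, then $(p+q,p-q')\in A\times B$ has difference $q+q'$. These pairs are distinct by Lemma \ref{split}(c), so
$$m(A,B)\geq|P|\,m(Q,-Q).$$
Put $d'=d-\log|P|$ and $\delta'=2d'-2\log|Q|$. By Lemma \ref{split}, $d'\geq d-\dim P\geq\dim Q$, so the induction hypothesis applies to the cells $Q$ and $-Q$. Using $d'=\log|Q|+\delta'/2$, we get
$$\log m(A,B)\geq d-(3/4)^td'-(2^t-1)\delta'\geq d-(3/4)^t\log|Q|-(2^t-\tfrac12)\delta'.$$
Now average over $(a,b)$. By \eqref{average} we have $\E\,\delta'\leq2\delta$, and by Lemma \ref{energy},
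$$\E\log|Q|\leq\log\E|Q|=\log\frac{\En(A,B)}{|A||B|}\leq\frac{3d}4.$$
This gives the statement for $t+1$.
\end{proof}

\begin{prop}\label{difference}
Let $J$ be a finite group, let $\Lambda$ be a $J$-lattice of rank $n$, and let $x,y\in\Lambda_\R/\Lambda$ be $J$-stable. If $|D(x)|$ and $|D(y)|$ are at least $2^{n-\lambda}$, then the coset $x-y$ contains a vector $w$ with
$$\log|Jw|\leq0.901n+2048\lambda.$$
\end{prop}

\begin{proof}
Put $A=D(x)$ and $B=D(y)$, and let $w$ maximize $m_{A,B}$. This function is $J$-invariant, so
$$|Jw|\,m(A,B)^2\leq\En(A,B)\leq2^{11n/4}.$$
Apply Lemma \ref{overlap} with $d=n$ and $t=9$, noting that $\delta\leq2\lambda$ and $\frac34+2(\frac34)^9<0.901$.
\end{proof}

\section{$G$-Sublattices of Index at Least Three}\label{sec:index}

We now prove Theorem \ref{formula} and Corollary \ref{gap}. The first step is to show that if there are many shortest vectors outside a sublattice, then many of them lie in one coset.

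\begin{lem}\label{concentration}
Let $L$ be a Euclidean lattice of rank $n$, let $M$ be a proper sublattice of finite index, and let $X$ be the set of shortest vectors in $L\setminus M$. Then $|X|\leq2^{n+1}$, and some coset of $M$ contains at least $|X|^4/(2^{3n+11}n^3)$ points of $X$.
\end{lem}

\begin{proof}
Scale so that $X$ consists of unit vectors. We begin with four observations.

(i) If $a,b\in X$ are congruent modulo $2L$, then $b=\pm a$. Otherwise the two shorter vectors $(a\pm b)/2$ would lie in $M$, and so would $a$. Hence $|Y|\leq2^{\dim Y+1}$ for all $Y\subseteq X$.

(ii) The points of $X$ in a closed ball of radius $1/\sqrt2$ meet at most $2n$ cosets of $M$. Indeed, points in different cosets are at distance at least $1$, so they subtend an angle of at least $\pi/2$ at the center. There are at most $2n$ nonzero vectors in $\R^n$ with pairwise nonpositive inner products.

Call $(p,q)$ \textit{admissible} if $p\pm q\in X$ and $|q|\leq|p|$. Then $p\perp q$ and $|p|^2+|q|^2=1$. The \textit{type} of $(p,q)$ is the class $p+L=q+L$ in $\frac12L/L$. By (i), a point of $X$ is the sum $p+q$ for at most two admissible pairs of a given type.

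(iii) Let $(p,q)$ and $(p',q')$ be admissible of the same type. Then $|q|=|q'|$, and $(p,q')$ and $(p',q)$ are admissible, except that when $|p'|=|q'|$ one may first have to interchange $p'$ and $q'$. To see this, consider the two lists
$$p\pm q',\ p'\pm q\qquad\text{and}\qquad p\pm p',\ q\pm q'$$
of vectors in $L$. In each list, the four squared lengths add up to $4$. If $u$ is in the first list and $v$ is in the second, then one of $u\pm v$ has the form $\pm p\pm q$ or $\pm p'\pm q'$, so $u$ and $v$ are not both in $M$. Hence one list avoids $M$, and that list lies in $X$. If it is the first, the claim follows. If it is the second, then $|p|^2+|p'|^2=1$, so $p,q,p',q'$ have equal lengths, and interchanging $p'$ and $q'$ gives the claim.

(iv) Given $K$ admissible pairs of one type whose first entries lie in a ball of radius $1/\sqrt2$, some coset of $M$ contains at least $K/(8n^2)$ distinct sums $p+q$ of these pairs. Indeed, fix one of the pairs, say $(p_0,q_0)$. If $|p_0|=|q_0|$, take the ball centered at $0$ and make the interchanges in (iii), which do not change the sums. Then $p+q_0$ and $p_0+q$ lie in $X$, and by (ii) each ranges over at most $2n$ cosets. So $p+q$ ranges over at most $4n^2$ cosets.

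Now let $N$ be the largest number of points of $X$ in one coset. We may assume $N<|X|/4$, since otherwise the lemma follows from (i). As $X=-X$, at least $|X|^2/4$ ordered pairs $(a,b)$ in $X$ satisfy $\langle a,b\rangle\geq0$ and $a-b\notin M$. Each gives an admissible pair with $|q|\geq\frac12$. By (iii), there is therefore a type whose admissible pairs all have the same $|q|\geq\frac12$ and whose number $K$ satisfies
$$|X|^2/2^{n+2}\leq K\leq2|X|\leq2^{n+2}.$$
It suffices to prove that $N\geq K^2/(2^{n+7}n^3)$. If $|p|=|q|$ for this type, that follows from (iv).

Otherwise, by (iii), the pairs of this type form a product $P\times Q$ with $P\perp Q$ and $P=-P$. Let $d$ be the dimension of the span of $P$. By (i), $|P|\leq2^{d+1}$ and $|Q|\leq2^{n-d+1}$. Let $N'$ be the largest number of points of $P$ in one class modulo $M$. We claim that
\begin{equation}\label{Nprime}
N'\geq|P|^2/(2^{d+5}n^2).
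\end{equation}
This is clear if $N'\geq|P|/4$. If not, at least $|P|^2/4$ pairs $(p,p')$ in $P$ satisfy $\langle p,p'\rangle\geq0$ and $p-p'\in L\setminus M$. Fix $q_0\in Q$, and put $u=(p+p')/2$ and $v=(p-p')/2$. Then $(u+q_0,v)$ is admissible with sum $p+q_0$, and
$$|u|^2=|p|^2-|v|^2\leq\tfrac34-\tfrac14=\tfrac12.$$
These pairs have at most $2^d$ types, so (iv) gives \eqref{Nprime}.

Finally, $Q$ meets at most $2n$ classes modulo $M$ by (ii). The sums $p+q$ are distinct points of $X$, so
$$N\geq\frac{N'|Q|}{2n}\geq\frac{K^2}{2^{d+6}n^3|Q|}\geq\frac{K^2}{2^{n+7}n^3}.\qedhere$$
\end{proof}

\begin{prop}\label{index3}
Let $c=1.2\cdot10^{-5}$. There is an absolute constant $C_1$ with the following property. If $L$ is a $G$-lattice of rank $n$ and $M$ is a $G$-sublattice of finite index at least $3$, then $|Gw|\leq C_12^{(1-c)n}$ for some $w\in L\setminus M$.
\end{prop}

\begin{proof}
Write $2^{n-s}$ for the least size of an orbit in $L\setminus M$, and put $\lambda=4s+12+3\log n$. Taking cells with respect to $M$, call $x\in L/M$ \textit{rich} if $|D(x)|\geq2^{n-\lambda}$ and the orbit of $x$ in $L/M$ has at most $2^{\lambda+1}$ elements.

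Let $M\subseteq M'\subsetneq L$ be a $G$-lattice with $[M':M]\leq2$. The set $X$ of shortest vectors in $L\setminus M'$ is $G$-stable, so $|X|\geq2^{n-s}$. By Lemma \ref{concentration}, some coset $x$ of $M$ outside $M'$ contains at least $2^{n-\lambda}$ points of $X$, and these lie in $D(x)$. Each conjugate of $x$ contains equally many, and $|X|\leq2^{n+1}$. Thus $x$ is rich.

Taking $M'=M$ gives a rich coset $x\neq0$. If $-x$ or some $gx$ differs from $x$, it is a second rich coset. If not, $M'=M\cup x$ is a proper $G$-sublattice of $L$, and it supplies a second rich coset. So there are rich cosets $x\neq y$. Their common stabilizer $J$ has index at most $2^{2\lambda+2}$, and $x-y$ is disjoint from $M$. By Proposition \ref{difference},
$$n-s\leq2\lambda+2+0.901n+2048\lambda.$$
Hence $8201s\geq0.099n-O(\log 2n)$, and so $s\geq cn-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
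The lower bound is clear. Let $L$ be the character lattice of $T$, let $b=C_12^{(1-c)n}$, and let $M_0$ be generated by the vectors $v$ with $|Gv|\leq b$. If $L/M_0$ had at least three elements, then $M_0+jL$ would have finite index at least $3$ for a suitable integer $j$, contradicting Proposition \ref{index3}. So $[L:M_0]\leq2$.

By Lemma \ref{generation}, $\symrank(M_0,G)\leq2n^2b$. If $M_0\neq L$, one further orbit of size at most $r(T)$ completes a generating set of $L$. Thus $\rdim(T)\leq r(T)+2n^2b$. A $G$-sublattice of index $2$ other than $M_0$ does not contain $M_0$, so the corresponding $\mu$ has $r(T,\mu)\leq b$. Since $2^{1-c}<1.99999$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Choose $n_0\geq4$ such that $C\theta^n\leq2^{n-2}$ for $n\geq n_0$, and suppose $\rdim(T)>3\cdot2^{n-2}$. Then $r(T)>2^{n-1}$. So there is a $G$-sublattice $M$ of index $2$ such that every orbit in $x=L\setminus M$ has more than $2^{n-1}$ points. The cell $D(x)$ has at most $2^n$ points, so it is a single orbit, and it generates $L$ by Lemma \ref{box}(a). Hence $|D(x)|\geq\rdim(T)$, and $T$ is a spin torus by Lemma \ref{box}(b).

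Conversely, for a spin torus, every orbit outside $\Z^n$ maps onto the $2^n$ classes of $L\setminus\Z^n$ modulo $2\Z^n$. The vectors $(\pm\frac12,\dots,\pm\frac12)$ generate $L$, so $\rdim(T)=2^n$.

For the second value, let $G$ be the product of the signed permutation groups of $\R^3$ and $\R^{n-3}$. Let $L$ be generated by the orbit of $(1,0,0;\frac12,\dots,\frac12)$, which has $6\cdot2^{n-3}$ points. Any generating set contains a vector outside $\Z^n$. The first three coordinates of such a vector have odd sum, and the others lie in $\frac12+\Z$, so its orbit has at least $6\cdot2^{n-3}$ points. Thus $\symrank(L,G)=3\cdot2^{n-2}$. Every finite group is a Galois group over some field, so both values occur.
\end{proof}

\section{Irreducible $G$-Lattices of Large Rank}\label{sec:irr}

Theorem \ref{stability} will follow from the next proposition. In its proof, Lemma \ref{split} produces an approximate representation of an elementary abelian $2$-group, and the eigenlines of a nearby true representation give the monomial structure. Step 1 is an equivariant form of the standard density increment argument. Step 2 adapts the self-correction of Blum, Luby, and Rubinfeld \cite{BLR}, and Step 3 follows the stability arguments of \cite{GH} and \cite{DOT}.

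\begin{prop}\label{monomial}
For every $\varepsilon>0$ there is a $d_\varepsilon$ with the following property. Let $\Lambda$ be an irreducible $G$-lattice of rank $d\geq d_\varepsilon$, and let $x\in\Lambda_\R/\Lambda$ be a $G$-stable coset in which every orbit has at least $\varepsilon2^d$ points. Then $\Lambda_\Q$ is monomial.
\end{prop}

\begin{proof}
We may assume that $G$ acts faithfully on $V=\Lambda_\R$. All implied constants depend only on $\varepsilon$, and $d$ is large. Let $A\subseteq D(x)$ be an orbit. It embeds in $x/2\Lambda$, which is an affine space over $\Lambda/2\Lambda$.

\textit{Step 1: A uniform slice.} For a $G$-stable subgroup $H\leq\Lambda/2\Lambda$, call the nonempty intersections of $A$ with $H$-orbits \textit{slices}. The group $G$ permutes the slices transitively, so they have a common size $\alpha(H)|H|$, with $\alpha(H)\geq\varepsilon$. After choosing a base point, a slice has an indicator function $f:H\to\{0,1\}$. For a character $\chi$ of $H$, put $\hat f(\chi)=\E_hf(h)\chi(h)$. Let $\eta=\varepsilon^3/40$.

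Start with $H=\Lambda/2\Lambda$. If some slice has $|\hat f(\chi)|>\eta$ for some $\chi\neq1$, replace $H$ by the common kernel of all such characters for all slices. This subgroup is $G$-stable. By Parseval's identity, each slice contributes at most $\eta^{-2}$ characters, so the new index is bounded in terms of $\eta$ and the old index. The density of $f$ on some coset of $\ker\chi$ exceeds $\alpha(H)+\eta$, so $\alpha(H)$ increases by at least $\eta$. The process therefore stops within $1/\eta$ steps. We obtain a $G$-stable $H$ of index $O(1)$ and a slice with $|\hat f(\chi)|\leq\eta$ for all $\chi\neq1$. When $f(h)=1$, write $a_h\in A$ for the corresponding vector.

For any $\phi:H\to[0,1]$, the function $v\mapsto\E_h\phi(h)f(h+v)$ has mean at least $\varepsilon\,\E\phi$ and variance at most $\eta^2$. Call $u\in H$ \textit{popular} if $\E_hf(h)f(h+u)\geq\varepsilon^2/2$. By Chebyshev's inequality, at least $99\%$ of all $u$ are popular, and each popular $u$ satisfies
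\begin{equation}\label{triples}
\E_hf(h)f(h+u)f(h+v)\geq\varepsilon^3/4\quad\text{for at least $99\%$ of all }v\in H.
\end{equation}

\textit{Step 2: An approximate representation.} For a class $u=w+2\Lambda$ in $H$, let $Q_u=D(\frac w2+\Lambda)$. Let $s_u$ be the orthogonal map of $V$ that is $-1$ on the span of $Q_u$ and $1$ on its orthogonal complement. Then $gs_ug^{-1}=s_{gu}$ for $g\in G$. By Lemma \ref{split}(b) and (c), we have $s_ua_h=a_{h+u}$ whenever both vectors are defined.

Write $S\approx S'$ if $S-S'$ has rank $O(1)$. The maps $s_{u+v}s_v$ and $s_u$ agree on every $a_h$ counted in \eqref{triples}. By Lemma \ref{split}(a), these vectors span a subspace of codimension $O(1)$. So for popular $u$,
\begin{equation}\label{approx}
s_{u+v}s_v\approx s_u\quad\text{for at least $99\%$ of all }v.
\end{equation}
In particular, $s_{v'}s_v\approx s_{v+v'}$ for at least $98\%$ of all pairs $(v,v')$.

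Given any $u\in H$, apply this to both $(v,v')$ and $(u+v,u+v')$. For at least $96\%$ of all pairs, we get $s_{u+v'}s_{u+v}\approx s_{v'}s_v$, that is, $s_{u+v}s_v\approx s_{u+v'}s_{v'}$. Fixing a suitable $v'$ gives an orthogonal map $t_u$ with $t_u\approx s_{u+v}s_v$ for at least $96\%$ of all $v$. By choosing a $v$ outside the relevant exceptional sets, we obtain
\begin{equation}\label{relations}
t_ut_{u'}\approx(s_{u+u'+v}s_{u'+v})(s_{u'+v}s_v)\approx t_{u+u'},\qquad gt_ug^{-1}\approx t_{gu}
\end{equation}
for all $u,u'\in H$ and $g\in G$. Also $t_u\approx s_u$ for popular $u$, by \eqref{approx}.

\textit{Step 3: A true representation.} Let $\|\cdot\|$ be the Hilbert--Schmidt norm, so that $\|S-S'\|=O(1)$ for orthogonal maps $S\approx S'$. Let $\mathcal H$ be the space of functions $\phi:H\to V$, with $|\phi|^2=\E_v|\phi(v)|^2$. The group $H\rtimes G$ acts orthogonally on $\mathcal H$ by $(u\phi)(v)=\phi(v+u)$ and $(g\phi)(v)=g\phi(g^{-1}v)$. Define an isometry $\iota:V\to\mathcal H$ by $(\iota a)(v)=t_va$. By \eqref{relations},
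$$\|u\iota-\iota t_u\|=O(1),\qquad\|g\iota-\iota g\|=O(1).$$
So the projection $\Pi=\iota\iota^*$ is within $O(1)$ of each of its conjugates under $H\rtimes G$, and hence of their average $\overline\Pi$.

Let $U$ be the sum of the eigenspaces of $\overline\Pi$ with eigenvalue greater than $\frac12$. It is stable under $H\rtimes G$. Its projection $\Pi_U$ is a nearest orthogonal projection to $\overline\Pi$, so $\|\Pi_U-\Pi\|=O(1)$. It follows that $\dim U=d+O(1)$ and $\|\Pi_U\iota-\iota\|=O(1)$. The average of $g\Pi_U\iota g^{-1}$ over $G$ is a $G$-map $V\to U$ within $O(1)$ of $\iota$. Its kernel therefore has dimension $O(1)$.

\textit{Step 4: Most eigenspaces are lines.} Let $K$ be the kernel of the action of $H$ on $U$. For $u\in K$, Step 3 gives $\|t_u-1\|=O(1)$. If $u$ is also popular, then $\|s_u-1\|=O(1)$, so $\dim Q_u=O(1)$ and $|Q_u|=O(1)$.

By Cauchy--Schwarz, the mean of $f(h)f(h+u)$ over $h\in H$ and $u\in K$ is at least $\varepsilon^2$. Unpopular $u$ contribute at most $\varepsilon^2/2$. Hence, for some coset of $K$, the set $B$ of vectors $a_h$ with $h$ in that coset has at least $\varepsilon^2|K|^2/2$ ordered pairs whose difference lies in a popular class $u\in K$. Such a difference lies in $2Q_u$, so these differences take $O(|K|)$ values. Thus $|B|\leq|K|$ and $|K|^3=O(\En(B,B))$.

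By the Balog--Szemer\'edi--Gowers theorem \cite[\S 2.5]{TV}, there is $B'\subseteq B$ with $|K|=O(|B'|)$ and $|B'+B'|=O(|B'|)$. Freiman's lemma \cite[Lem. 5.13]{TV} states that $|B'+B'|\geq(j+1)|B'|-\binom{j+1}2$, where $j=\dim B'$. Since $|B'|>j$, this forces $j=O(1)$. Then $|B'|\leq2^j$ gives $|K|=O(1)$.

The characters of $H$ occurring in $U$ generate the dual of $H/K$, so there are at least $d-O(1)$ of them. Since $\dim U=d+O(1)$, the one-dimensional eigenspaces of $H$ span a subspace $U_1$ of codimension $O(1)$ in $U$. The group $G$ permutes these lines, so it acts on $U_1$ by signed permutation matrices. By Step 3, there is a nonzero $G$-map from $V$ to the span of one orbit of lines. Both representations are defined over $\Q$, so there is also such a map over $\Q$. Thus $\Lambda_\Q$ embeds in a monomial representation $\Q^m$, with $m=d+O(1)$, in which $G$ is transitive on the coordinate axes.

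\textit{Step 5: The embedding is onto.} Suppose that the orthogonal complement $V'$ of $\Lambda_\Q$ in $\Q^m$ is nonzero. Let $e_i'$ be the projection to $V'$ of the basis vector $e_i$. By transitivity, every $e_i'$ is nonzero. Since $\dim V'=O(1)$, the image of $G$ in $\GL(V')$ has order $O(1)$ by Minkowski's theorem. So the $e_i'$ take $O(1)$ values.

Change signs so that $e_i'=\pm e_j'$ implies $e_i'=e_j'$, and group the indices into classes by the value of $e_i'$. There are $\nu=O(1)$ classes, each of size $q=m/\nu$. Every element of $G$ permutes the classes and uses a single sign on each. The vectors with coordinate sum zero on every class form a nonzero $G$-stable subspace orthogonal to $V'$, so this subspace is $\Lambda_\Q$. The stabilizer of a class acts primitively on it, since otherwise the vectors of $\Lambda_\Q$ that are constant on the blocks and their conjugates would form a nonzero proper submodule.

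A primitive group of degree $q$ not containing the alternating group $A_q$ has order less than $50q^{\sqrt q}$ \cite[Cor. 1.1]{Maroti}. In that case $|G|\leq\nu!\,(100q^{\sqrt q})^\nu<\varepsilon2^d$, which is impossible. So the subgroup $G_0$ preserving the class $\{1,\dots,q\}$ with sign $+1$, which has index at most $2\nu$, induces $A_q$ or $S_q$ on it. The projection $\bar x$ of $x$ to $\R^q$ is then an $A_q$-stable coset of a lattice $\bar\Lambda$ of rank $q-1$.

Permutation matrices satisfy
$$(12)+(34)=1+(12)(34),\qquad(12)+(13)+(23)=1+(123)+(132).$$
For $q\geq6$, these identities and their conjugates show that $2\cdot(12)$ and $3\cdot(12)$ are integral combinations of even permutation matrices. Hence so is $(12)$, necessarily with coefficient sum $1$. It follows that $\bar x$ and $\bar\Lambda$ are $S_q$-stable.

Let $y\in\bar x$ and $1<i<q$. Then $\bar\Lambda$ contains $(y_1-y_i)(e_1-e_i)$, and hence $(y_1-y_i)(e_q-e_i)$. Subtracting the latter vectors from $y$ gives a point of $\bar x$ with $q-1$ equal coordinates. Its $G_0$-orbit has at most $q$ points. By Lemma \ref{lift} applied to $G_0$, the coset $x$ contains a $G$-orbit of size at most $2\nu q\,2^{d-q+1}<\varepsilon2^d$. This contradiction shows that $\Lambda_\Q=\Q^m$.
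\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We may assume $C\theta^n\leq\varepsilon2^{n-1}$, as otherwise $n$ is bounded. By Theorem \ref{formula}, the character lattice $L$ has a $G$-sublattice $M$ of index $2$ such that every orbit in $x=L\setminus M$ has at least $\frac\varepsilon2\,2^n$ points. Decompose $L_\Q=V_1\oplus\dots\oplus V_s$ into irreducible representations.

By Lemma \ref{lift}, every orbit in the projection of $x$ to $V_i$ has at least $\frac\varepsilon2\,2^{\dim V_i}$ points. By Proposition \ref{monomial}, each non-monomial $V_i$ therefore has dimension less than $d_{\varepsilon/2}$. Suppose there are $j$ such summands. Applying Lemma \ref{lift} successively to the projections of $M$ to $V_1\oplus\dots\oplus V_i$, for $i=1,\dots,s$, gives an orbit in $x$ of size at most $(3/4)^j2^n$. So $j$ is also bounded in terms of $\varepsilon$. The sum of the remaining $V_i$ is monomial, which proves the theorem.
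\end{proof}

\section{Tori over Local and Finite Fields}\label{sec:fields}

For a $p$-group with $p$ odd, the bound $2^n$ given by cells is too weak, and we use the Riemann--Roch theorem instead. The next argument is modeled on the use of Todd denominators to bound the index of a variety (see, e.g., \cite{ELW}), and on the relation between indices and dimensions of representations in \cite[\S 4]{KM}.

\begin{prop}\label{todd}
Let $\Lambda$ be a $G$-lattice of rank $n$ and let $x\in\Lambda_\R/\Lambda$ be $G$-stable. The greatest common divisor $N$ of the sizes of the orbits in $x$ divides
$$\tau_n:=\prod_{p\text{ prime}}p^{\lfloor n/(p-1)\rfloor}.$$
\end{prop}

\begin{proof}
Let $\tilde\Lambda\subset\Lambda_\R\oplus\Z$ be the $G$-lattice of rank $n+1$ generated by $x\times\{1\}$. Let $S$ be the complex torus with character lattice $\tilde\Lambda$, and put $\Gamma=S\rtimes G$. The projection $\tilde\Lambda\to\Z$ defines a central subgroup $Z\cong\C^\times$ of $\Gamma$. If $Z$ acts with weight $1$ on a finite-dimensional representation of $\Gamma$, then the $S$-weights form a $G$-stable multiset in $x\times\{1\}$, so $N$ divides the dimension.

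An orbit in $x$ gives such a representation $W$, with a basis of weight vectors permuted by $G$. The closure of the $S$-orbit of $(1:\dots:1)$ in $\operatorname{Proj}\operatorname{Sym}W$ is a $\Gamma$-stable rational variety of dimension $d\leq n$ on which $Z$ acts trivially. It has a $\Gamma$-equivariant projective resolution $X$ \cite[Prop. 3.9.1, Thm. 3.36]{Kollar}, and $\chi(X,\mathcal O_X)=1$. The pullback $\mathcal L$ of $\mathcal O(1)$ is equivariant of $Z$-weight $1$, while the tangent bundle $T_X$ has $Z$-weight $0$. Hence $N$ divides $\chi(X,\xi\otimes\mathcal L)$ for every integral polynomial $\xi$ in the exterior powers of $T_X$.

Let $F(y_1,\dots,y_d)$ be $\tau_n$ times the part of degree $d$ of $\prod_iy_i/(1-e^{-y_i})$. The coefficient of $y^j$ in $(1-e^{-y})/y$ is $\pm1/(j+1)!$, whose $p$-adic valuation is at least $-j/(p-1)$. For series with constant term $1$, this bound is preserved under inverses and products. So $F$ has integer coefficients.

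Write $F(z_1-1,\dots,z_d-1)$ as an integral polynomial in the elementary symmetric functions of the $z_i$, and substitute the exterior powers of $T_X$ to obtain $\xi$. If the $y_i$ are the Chern roots of $T_X$, then
$$\operatorname{ch}(\xi)=F(e^{y_1}-1,\dots,e^{y_d}-1)=\tau_n\operatorname{td}_d(X),$$
because classes of degree greater than $d$ vanish. By the Hirzebruch--Riemann--Roch theorem, $\chi(X,\xi\otimes\mathcal L)=\tau_n\chi(X,\mathcal O_X)=\tau_n$.
\end{proof}

\begin{cor}\label{sylow}
Let $L$ have rank $n$, let $G\leq\GL(L)$, and let $G_p$ be a Sylow $p$-subgroup. Then
$$\symrank(L,G)\leq2n^2\,[G:G_p]\,p^{\lfloor n/(p-1)\rfloor}.$$
\end{cor}

\begin{proof}
Let $b=p^{\lfloor n/(p-1)\rfloor}$, and let $M_0$ be generated by the vectors with $|G_pv|\leq b$. If $M_0+pL\neq L$, then $M_0$ lies in a $G_p$-sublattice $M$ of index $p$, and $G_p$ fixes every coset in $L/M$. Orbit sizes are powers of $p$, so by Proposition \ref{todd} each coset contains an orbit of size at most $b$, a contradiction. Thus $M_0$ has finite index prime to $p$, and $\symrank(L,G_p)\leq2n^2b$ by Lemma \ref{generation}. A $G_p$-stable generating set has at most $[G:G_p]$ translates under $G$, and their union is $G$-stable.
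\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
(a) Let $G\leq\GL_n(\Z)$ be a Galois group over $k$. Its wild inertia subgroup is a $p$-group, and the quotient by it is an extension of a cyclic group by a cyclic group. So $[G:G_p]\leq g(n)^2$, where $g(n)$ is the largest finite order of an element of $\GL_n(\Z)$. Since $\ln g(n)\sim\sqrt{n\ln n}$ \cite{LN}, Corollary \ref{sylow} gives the upper bound.

For the lower bound, let $m=\lfloor n/(p-1)\rfloor$, which we may assume is positive. Let $K/k$ be the unramified extension of degree $m$, with Galois group $C_m$. A uniformizer of $k$ gives a $C_m$-equivariant projection of $K^\times$ onto the principal units, and from there onto the additive group of the residue field. By the normal basis theorem, the latter is a free $\F_p[C_m]$-module. Local class field theory therefore gives a Galois extension of $k$ whose group is an extension of $C_m$ by $\F_p[C_m]$. This group extension splits because the module is free, so the group is $C_p\wr C_m$. It acts on the lattice
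\begin{equation}\label{example}
L=\{(z_1,\dots,z_m)\in\Z[\zeta_p]^m \mid z_1\equiv\dots\equiv z_m\bmod(1-\zeta_p)\}
\end{equation}
of rank $(p-1)m$. Every generating set of $L$ contains a vector with all coordinates nonzero, and its orbit has at least $p^m$ points. Multiplying the corresponding torus by a split torus gives the lower bound in dimension $n$. The statement for $p=2$ now follows from Corollary \ref{gap}.

(b) Here $G=\langle\sigma\rangle$ is cyclic. Write $L_\Q\cong\bigoplus_{m\in I}\Q(\zeta_m)^{r_m}$ with all $r_m\geq1$. We show by induction on $|I|$ that $\symrank(L,G)\leq\sum_m2r_mm$.

Let $m=\max I$, and let $L''$ be the projection of $L$ to $\Q(\zeta_m)^{r_m}$. Let $\Psi$ be the product of the cyclotomic polynomials $\Phi_j$ with $j\in I$ and $j\nmid m$. For $j<m$, the resultant of $\Phi_j$ and $\Phi_m$ is $\pm1$ unless $m/j$ is a prime power \cite{Apostol}, so $\Psi(\zeta_m)$ is a unit. Hence $\Psi(\sigma)L$ maps onto $L''$, and it is fixed pointwise by $\sigma^m$. As a module over the Dedekind domain $\Z[\zeta_m]$, the lattice $L''$ is generated by $r_m+1\leq2r_m$ elements. Lift these to $\Psi(\sigma)L$, where orbits have size at most $m$, and apply the induction hypothesis to the kernel of $L\to L''$.

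Since $\sum r_m\varphi(m)=n$ and $m/\varphi(m)\leq(e^\gamma+o(1))\ln\ln m$ \cite[Thm. 328]{HW}, we obtain
$$\rdim_k(n)\leq2n\max_{\varphi(m)\leq n}\frac m{\varphi(m)}\leq(2e^\gamma+o(1))\,n\ln\ln n.$$

Conversely, let $m_0$ be the product of the primes up to $\frac12\ln n$. Let $m=m_0\ell$, where $\ell$ is the largest prime not exceeding $n/\varphi(m_0)$. The prime number theorem and Mertens' theorem give $\varphi(m)\leq n$ and $m\sim e^\gamma n\ln\ln n$. Only finitely many cyclotomic fields have class number one \cite{MM}, so for large $n$ the ring $\Z[\zeta_m]$ has a nonprincipal ideal. Let Frobenius act on this ideal as multiplication by $\zeta_m$. A stable generating set needs at least two nonzero orbits, each of size $m$. After multiplying by a split torus, we get $\rdim_k(n)\geq2m$.
\end{proof}

\begin{rem}\label{sqrt3}
For $p=3$, the lattice \eqref{example} has rank $n=2m$ and symmetric rank at least $3^{n/2}$. The group contains the scalar $\zeta_3$, so there is no stable sublattice of index $2$, and the corresponding torus has $r(T)=0$. Hence Theorem \ref{formula} fails for every $\theta<\sqrt3$.
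\end{rem}

\end{document}
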